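\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{hyp}[equation]{Hypothesis}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\ad}{{\mathbf A}}
\newcommand{\af}{{\mathbf A}_f}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cO}{{\mathcal O}}
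\newcommand{\cR}{{\mathcal R}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\WF}{WF}

\begin{document}

\title[Rationality of coherent cohomology in low weight]
{Testing rationality of coherent cohomology of unitary Shimura varieties in low weight}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be the unitary group of a hermitian space over a CM field and $G'$ that of a non-degenerate hyperplane. We show that every cuspidal automorphic representation $\pi$ of $G$ has a non-zero period against a cuspidal representation $\pi'$ of $G'$. One can take $\pi'_\infty$ in the discrete series if $\pi_\infty$ is tempered, and cohomological if $\pi_\infty$ is cohomological. We deduce a version of Harris's rationality criterion for coherent cohomology that assumes neither regularity nor automatic continuity. It applies to all discrete series and their non-degenerate limits, and to all cohomological representations, tempered or not. The criterion involves rational differential operators, and we show that they cannot be omitted.
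\end{abstract}

\maketitle

\section*{Introduction}

How does one recognize the non-holomorphic coherent cohomology classes of a Shimura variety that are rational over a number field? Harris attributes this question to Piatetski-Shapiro in \cite{H14}. The first answers \cite{H90,HL} test a class by cup products on Shimura subvarieties, but these products often vanish for local reasons. For unitary groups, the main theorem of \cite{H14} uses Gross--Prasad integrals instead. A form in the minimal $K$-type of a cuspidal representation $\pi$ is tested by integrating its translates against rational forms on the unitary group of a hyperplane and dividing by the period invariants of \cite{H13}. That theorem assumes that $\pi_\infty$ is a sufficiently regular discrete series representation, and that invariant linear forms on Harish-Chandra modules are automatically continuous. Harris leaves open whether regularity can be relaxed.

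The local theory has advanced since then. He \cite{He} and Beuzart-Plessis \cite{BP20} proved the archimedean Gan--Gross--Prasad conjecture for discrete series. Harris, Kobayashi and Speh \cite{HKS} studied the pairs of discrete series that are related by restriction of coherent cohomology. Januszewski \cite[Theorem G]{Ja} proved automatic continuity for pairs of discrete series satisfying an interlacing condition. There is, however, also a global obstacle in low weight. The method of Burger and Sarnak \cite{BS} produces only a limit of automorphic representations, so one needs to know that the limit is isolated. In \cite{H14} it is isolated because it is integrable. Cohomological representations in general need not be isolated in the unitary dual \cite{Vo}, and their isolation in the automorphic spectrum is usually approached through functoriality \cite{BC}.

We prove the required non-vanishing with no hypothesis at all: \emph{every cuspidal representation $\pi$ of a unitary group over a CM field pairs non-trivially with a cuspidal representation $\pi'$ of the unitary group of any given non-degenerate hyperplane} (Theorem \ref{pairing}). We also control $\pi'_\infty$. This gives an unconditional rationality criterion (Theorem \ref{mainthm}), valid over number fields and for all $K$-finite vectors. It covers all discrete series and their non-degenerate limits, all holomorphic forms, and all cuspidal representations that contribute to the cohomology of a local system, including the non-tempered ones. When the symmetric domain is a product of balls, it covers every cuspidal representation that contributes to coherent cohomology.

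Three qualifications are in order. First, the form being tested must in general be differentiated. This is unavoidable, because in low weight all the integrals used in \cite{H14} can vanish on the minimal $K$-type (Proposition \ref{example}). Second, as in \cite{H14}, the period is defined by comparison with the rational structures. We attach it to a pair of $K$-types, and in this way we avoid automatic continuity; we do not prove it. Third, for certain non-tempered representations with singular infinitesimal character we prove the non-vanishing but not the algebraicity of $\pi'$, so for these the criterion is incomplete (Remark \ref{remaining}).

The main point is that $\pi'_\infty$ only has to be isolated among the representations compatible with the annihilator of $\pi_\infty$. The annihilator forces some entries of the infinitesimal character into a finite set. If the other entries are far apart, unitarity forces them into a lattice. The same constraint excludes residual representations. We find components of this kind in the restriction of $\pi_\infty$ by means of Howe's wave front set \cite{Ho} and localized vectors of the kind used by Nelson and Venkatesh \cite{NV}. Wave front sets were used to produce discrete spectrum for homogeneous spaces in \cite{HO}, and the affine shape of the set of infinitesimal characters in a restriction is studied in general in \cite{Ki}. We use neither the endoscopic classification nor the Gan--Gross--Prasad branching law.

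Section 1 derives the global non-vanishing from a local hypothesis, which is verified in Section 2. Section 3 contains the criterion and Section 4 the example.

\section{Restrictions of primitive ideals and global consequences}

\subsection{Infinitesimal characters}\label{local}

Let $V$ be a non-degenerate complex hermitian space of dimension $n\geq 2$. Fix an orthogonal basis, with last vector $e$, and put $H=U(V)$ and $H'=U(e^\perp)$. The complexified Lie algebras are $\fh=\gl_n$ and $\fh'=\gl_{n-1}$. We identify $\fh^*$ with $\fh$ by the trace form, so that the restriction $\xi'$ of $\xi\in\fh^*$ to $\fh'$ is obtained by deleting the last row and column. Let $\cU$ be the enveloping algebra of $\fh$, and $\cZ'$ the center of the enveloping algebra of $\fh'$.

An infinitesimal character of $\gl_m$ is a multiset of $m$ complex numbers, that is, a point of $\CC^m/S_m$. It is \emph{integral} if its entries lie in $\frac{m-1}2+\ZZ$, and \emph{regular} if they are distinct. A \emph{repeated value} is a number that occurs in it more than once. We write $\chi_\sigma$ for the infinitesimal character of an irreducible representation $\sigma$ of $H'$.

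Let $\pi$ be an irreducible unitary representation of $H$, with infinitesimal character $\lambda$ and annihilator $\cI\subset\cU$. The associated variety of $\cI$ is the closure of one nilpotent orbit $\cO$ \cite{Jo}. Let $k$ be the size of the largest Jordan block of an element of $\cO$, and let
$$Y=Y(\pi)\subset\CC^{n-1}/S_{n-1}$$
be the zero set of $\cI\cap\cZ'$. For a multiset $\nu$ with $|\nu|\leq n-1$ entries, let $Y_\nu$ be the set of points of $\CC^{n-1}/S_{n-1}$ that contain $\nu$. It is closed and irreducible, of dimension $n-1-|\nu|$.

\begin{prop}\label{shape}
The irreducible components of $Y$ are of the form $Y_\nu$ with $|\nu|\geq n-k$. If $\lambda$ is integral and has at most one repeated value, then for some component $Y_\nu$ the entries of $\nu$ are distinct elements of $\frac n2+\ZZ$.
\end{prop}

\begin{proof}
By Duflo's theorem \cite{Du}, $\cI$ is the annihilator of a simple highest weight module $L$. Let $M(\beta)$ be the Verma module for $\fh$ with highest weight $\beta-\rho$, and define $M'(\mu)$ for $\fh'$ in the same way. Order $\lambda$ so that $L$ is a quotient of $M(\lambda)$. In the Grothendieck group, $[L]=\sum_\beta c(\beta)[M(\beta)]$, where $\beta$ runs over the rearrangements of $\lambda$ that lie in $\lambda+\ZZ^n$. Let $\theta$ be the characteristic function of $\ZZ_{\geq0}$. For $A\subset\{1,\dots,n-1\}$ and $\nu\in\prod_{i\in A}(\lambda_i-\frac12+\ZZ)$, put
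$$m_A(\nu)=\sum_\beta c(\beta)\prod_{i\in A}\theta(\beta_i-\tfrac12-\nu_i).$$
Write $m$ for $m_A$ when $A=\{1,\dots,n-1\}$.

As an $\fh'$-module, $M(\beta)$ is the tensor product of $\mathrm{Sym}((\CC^{n-1})^\vee)$ with $M'(\beta_1-\frac12,\dots,\beta_{n-1}-\frac12)$. It is therefore filtered by the $M'(\mu)$ with $\beta_i-\frac12-\mu_i\in\ZZ_{\geq0}$ for all $i<n$, each occurring once. Hence $L$ is the direct sum of its generalized $\cZ'$-eigenspaces $L_\chi$, and
$$[L_\chi]=\sum_{\mu\text{ an ordering of }\chi}m(\mu)[M'(\mu)],\qquad (\ker\chi)^{(n-1)!}L_\chi=0.$$
Since the exponent does not depend on $\chi$, the set $Y$ is the Zariski closure of the image of the support of $m$.

Choose $B>1+\max|\lambda_i|$. If some $\re\mu_i>B$, then $m(\mu)=0$. Otherwise $m(\mu)=m_A((\mu_i)_{i\in A})$, where $A=\{i:\re\mu_i\geq-B\}$. Thus $Y$ is the union of the $Y_\nu$ over the finitely many pairs $(A,\nu)$ such that $m_A(\nu)\neq0$ and all $|\re\nu_i|\leq B$.

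Next we bound $\dim Y$. The algebra $\cZ'/(\cI\cap\cZ')$ embeds in $(\cU/\cI)^{H'}$. The associated graded algebra of the latter is finitely generated, with reduced quotient $\CC[\overline\cO]^{H'}$. By the first fundamental theorem of invariant theory, $\CC[\fh^*]^{H'}$ is generated by the functions $\tr\xi^j$ and $(\xi^j)_{nn}$, $j\geq1$. All of these vanish on $\overline\cO$ except possibly the $(\xi^j)_{nn}$ with $j<k$. So the $N$-th step of the filtration of $(\cU/\cI)^{H'}$ has dimension $O(N^{k-1})$, and $\dim Y\leq k-1$. This proves the first assertion.

For the second, let $A$ be of minimal cardinality with $m_A\neq0$. Every $\nu$ in the support of $m_A$ then has all $|\re\nu_i|\leq B$, and defines a component of $Y$ of maximal dimension. Its entries lie in $\frac n2+\ZZ$. Let $c_0\in\frac{n-1}2+\ZZ$ be the repeated value of $\lambda$ if there is one, and arbitrary otherwise. Choose $\nu$ in the support of $m_A$ with $\sum|\nu_i-c_0|$ maximal. Let $\epsilon_i=\pm1$ be the sign of $\nu_i-c_0$, and $\delta_i$ the $i$-th coordinate vector. By maximality,
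\begin{align*}
0\neq m_A(\nu)&=\sum_{A_1\subset A}(-1)^{|A_1|}m_A\Big(\nu+\sum_{i\in A_1}\epsilon_i\delta_i\Big)\\
&=\sum_\beta c(\beta)\prod_{i\in A}\big(\theta(\beta_i-\tfrac12-\nu_i)-\theta(\beta_i-\tfrac12-\nu_i-\epsilon_i)\big).
\end{align*}
The $i$-th factor vanishes unless $\beta_i=\nu_i+\epsilon_i/2$. So this equality holds for all $i\in A$, for some rearrangement $\beta$ of $\lambda$. None of these $\beta_i$ equals $c_0$, so they are distinct. Since $\epsilon_i$ depends only on $\nu_i$, the $\nu_i$ are distinct as well.
\end{proof}

Call $\chi\in Y$ \emph{separated} if it lies on only one component $Y_\nu$ and, on writing $\chi=\nu\cup\mu$, the real part of each entry of $\mu$ differs by more than $2n$ from the real part of every other entry of $\chi$. The separated points of a given component form an open subset of $Y$ in the classical topology.

\begin{lem}\label{isolated}
Let $\sigma$ be an irreducible unitary representation of $H'$ such that $\chi_\sigma=\nu\cup\mu$ is a separated point of $Y$. Then the entries of $\mu$ lie in $\frac n2+\ZZ$. There are at most countably many such $\sigma$, and each is isolated, for the Fell topology, in $\{\sigma_1\in\widehat{H'}:\chi_{\sigma_1}\in Y\}$.
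\end{lem}

\begin{proof}
By the Langlands classification, $\sigma$ is a quotient of a representation induced from a Levi subgroup $(\CC^\times)^d\times U(V'')$. The inducing data are a discrete series representation of $U(V'')$ and characters $(z/|z|)^{l_i}|z|^{u_i}$ with $\re u_1\geq\dots\geq\re u_d\geq0$. Then $\chi_\sigma$ consists of the pairs $(l_i\pm u_i)/2$ and of the Harish-Chandra parameter for $U(V'')$, whose entries lie in $\frac n2+\ZZ$. The matrix coefficients of $\sigma$ are bounded, so $(\re u_i)$ is dominated by the half-sum of the positive restricted roots \cite[IV.5.2]{BW}. In particular $\re u_i\leq n-2$. Therefore no entry of $\mu$ belongs to one of the pairs, which proves the first assertion.

The rest follows because the map $\sigma_1\mapsto\chi_{\sigma_1}$ is continuous \cite{BD} and has finite fibers, and because points of $\widehat{H'}$ are closed.
\end{proof}

\begin{hyp}\label{sep}
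The irreducible representation $\sigma$ of $H'$ is a Hilbert direct summand of $\pi|_{H'}$, and $\chi_\sigma$ is a separated point of $Y(\pi)$.
\end{hyp}

\subsection{Global periods}\label{global}

Let $F$ be a CM field with maximal totally real subfield $F^+$. Let $W$ be a non-degenerate hermitian space over $F$ of dimension $n\geq2$, and $W'\subset W$ a non-degenerate hyperplane. We regard $G=U(W)$ and $G'=U(W')$ as groups over $\QQ$. Fix a CM type and an orthogonal basis of $W$ whose first $n-1$ vectors span $W'$. At each real place $v$ of $F^+$ we are then in the situation of \S\ref{local}. The basis determines maximal compact subgroups $K=\prod_vU(r_v)\times U(s_v)$ of $G(\RR)$ and $K'=K\cap G'(\RR)$ of $G'(\RR)$.

Give $[G]=G(\QQ)\backslash G(\ad)$ and $[G']$ their invariant probability measures. If $\pi$ is a cuspidal automorphic representation of $G$, we write $\pi^{(0)}=\pi_\infty^{(0)}\otimes\pi_f$ for its space of smooth $K$-finite vectors, and similarly for $G'$. Smooth vectors in $\pi$ and their derivatives are bounded on $[G]$, and their restrictions to $[G']$ are rapidly decreasing (see \cite[Appendix A]{BP21}). Put
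$$I(f,f')=\int_{[G']}f(x)f'(x)\,dx,\qquad f^\gamma(g)=f(g\gamma)\quad(\gamma\in G(\af)).$$

\begin{thm}\label{globalization}
Let $\pi$ be a cuspidal automorphic representation of $G$. Let $\sigma=\bigotimes_{v|\infty}\sigma_v$, where each pair $(\pi_v,\sigma_v)$ satisfies Hypothesis \ref{sep}. Then there is a cuspidal automorphic representation $\pi'$ of $G'$ with $\pi'_\infty\simeq\sigma^\vee$ such that $I$ is non-zero on $\pi^{(0)}\times\pi^{\prime(0)}$.
\end{thm}

\begin{proof}
Let $\cR\subset L^2([G'])$ be the closure of the space of restrictions of smooth vectors of $\pi$. It is stable under $G'(\ad)$.

\emph{Step 1: $\sigma$ is weakly contained in $\cR$.} This is the argument of \cite{BS}, in the form we need. Let $f\in\pi$ be a smooth vector, fixed by a compact open subgroup $K_f\subset G(\af)$. For $h\in G'(\RR)$ put $\Phi_h(g)=f(gh)\overline{f(g)}$. Since $G(\QQ)$ is dense in $G(\RR)$, the only $G(\af)$-fixed vectors in $L^2([G])$ are the constants. In a unitary representation, the closed convex hull of an orbit contains the projection of the vector on the fixed vectors. Apply this to finite tuples of the $\Phi_h$, with $h$ in a countable dense set. We obtain finitely supported probability measures $m_j$ on $G(\af)$ such that
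$$\sum_\gamma m_j(\gamma)\Phi_h^\gamma\longrightarrow\int_{[G]}\Phi_h=\langle\pi(h)f,f\rangle\quad\text{in }L^2([G])$$
for these $h$, and hence for all $h$.

Averaging over $K_f$ gives finite convex combinations of translates again, so we may assume that the functions on the left are $K_f$-invariant. They and their first derivatives are bounded independently of $j$, so the convergence is pointwise. By dominated convergence,
$$\sum_\gamma m_j(\gamma)\int_{[G']}f^\gamma(xh)\overline{f^\gamma(x)}\,dx\longrightarrow\langle\pi(h)f,f\rangle.$$
By equicontinuity this is locally uniform in $h$. Thus $\pi_\infty|_{G'(\RR)}$ is weakly contained in $\cR$, and so is its summand $\sigma$.

\emph{Step 2: $\sigma$ is contained in $\cR$.} Let $z\in\cI_v\cap\cZ'_v$, where $\cI_v$ is the annihilator of $\pi_v$. Then $z$ kills the restriction of every smooth $f\in\pi$, so $\phi*z$ acts by zero on $\cR$ for all $\phi\in C_c^\infty(G'(\RR))$. Hence every representation in the support of $\cR|_{G'(\RR)}$ has infinitesimal character in $\prod_vY(\pi_v)$. By Lemma \ref{isolated}, $\sigma$ is an isolated point of this support, and so it is a direct summand. By Harish-Chandra's finiteness theorem, the $\sigma$-isotypic part of $\cR$ contains an irreducible $G'(\ad)$-subspace $\Sigma$. Let $\pi'$ be its complex conjugate. Since $\Sigma\subset\cR$, the form $I$ is non-zero on the smooth vectors of $\pi\times\pi'$, and by density on $\pi^{(0)}\times\pi^{\prime(0)}$.

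\emph{Step 3: $\Sigma$ is cuspidal.} Suppose it is not. Then the constant term of some $\varphi\in\Sigma^{(0)}$ along a proper parabolic subgroup $P=MN$ has a non-zero cuspidal component \cite[I.3]{MW}. Say it is of type $\kappa_{s^0}$, where $\kappa$ is a unitary cuspidal representation of $M$ and $\kappa_s$ is its twist by $s\in\mathfrak a^*_{M,\CC}$. It follows that $\Sigma$ is a subquotient of $\mathrm{Ind}_P^{G'}\kappa_{s^0}$, and that $\varphi$ is not orthogonal to all pseudo-Eisenstein series attached to $(P,\kappa)$ \cite[II.1]{MW}. As $\varphi\in\cR$, the latter is also true of the restriction of some smooth $f\in\pi$.

Pseudo-Eisenstein series are integrals of Eisenstein series $E(\phi,s)$ in the domain of convergence, and $f$ is rapidly decreasing on $[G']$. So for some $\phi$ the holomorphic function $s\mapsto\langle E(\phi,s),f\rangle_{[G']}$ is non-zero on a non-empty open set. Fix a real place $v$, and let $\chi(s)$ be the infinitesimal character at $v$ of $\mathrm{Ind}_P^{G'}\kappa_s$. Because $\pi_v$ is unitary, $\cI_v$ is stable under the formal adjoint $u\mapsto u^*$. Hence
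$$\chi(s)(z)\,\langle E(\phi,s),f\rangle=\langle E(\phi,s),z^*f\rangle=0\qquad(z\in\cI_v\cap\cZ'_v).$$
Thus $\chi(s)\in Y(\pi_v)$ on an open set, and therefore for all $s$.

Let $GL_a(F)$ be a factor of $M$, on which $\kappa_s$ is $\kappa_1|\det|_F^{s_1}$. At a split place where everything is unramified, with residue field of order $q$, the Satake parameters of the unitary representation $\Sigma$ have absolute values between $q^{-(n-2)/2}$ and $q^{(n-2)/2}$. Among them are $a$ parameters whose product has absolute value $q^{-a\re s^0_1}$. Hence $|\re s_1^0|\leq(n-2)/2$. The unitary representation $\kappa_{1,v}$ of $GL_a(\CC)$ is a subquotient of a principal series with characters $(z/|z|)^l|z|^u$ satisfying $|\re u|\leq a-1$ \cite[IV.5.2]{BW}. Each such character contributes the two entries $(l\pm(u+2s_1))/2$ to $\chi(s)$. For $s$ near $s^0$ their real parts differ by less than $2n$.

On the other hand, $\chi(s^0)=\chi_{\sigma_v}$ is a separated point of a component $Y_\nu$, and so is $\chi(s)$ for all $s$ near $s^0$. Choose such an $s$ for which $(l+u+2s_1)/2$ is not an entry of $\nu$. This contradicts the definition of a separated point.
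\end{proof}

\section{Restrictions of localized vectors}

We return to the notation of \S\ref{local} and show that Hypothesis \ref{sep} can always be satisfied. Let $\fh_\RR=\mathrm{Lie}(H)$. The subspace $i\fh_\RR^*$ of $\fh^*$ consists of the self-adjoint endomorphisms of $V$.

The wave front set $\WF(\pi)$ is a closed $H$-stable cone in $i\fh_\RR^*$ \cite{Ho}. A point $\xi\neq0$ lies outside it if there is a function $\phi\in C_c^\infty(\fh_\RR)$, supported near $0$ and with $\phi(0)\neq0$, such that the operator
\begin{equation}\label{osc}
\int_{\fh_\RR}\phi(T)e^{-t\eta(T)}\pi(\exp T)\,dT
\end{equation}
has norm $O(t^{-A})$ as $t\to\infty$, for every $A$, uniformly for $\eta$ near $\xi$. The wave front set is the asymptotic support of the character of $\pi$ \cite{Ho,Ro}. The latter is contained in $\overline\cO$ and has real dimension $\dim_\CC\cO$ \cite[Theorem 4.1]{BV}. Consequently
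\begin{equation}\label{meets}
\WF(\pi)\cap\cO\neq\emptyset.
\end{equation}

\begin{lem}\label{elliptic}
If $k\geq2$, there is $\xi\in\WF(\pi)\cap\cO$ such that
$$\det(x-\xi')=x^{n-k}(x-x_1)\cdots(x-x_{k-1}),$$
where $x_1,\dots,x_{k-1}$ are distinct non-zero real numbers.
\end{lem}

\begin{proof}
Take $X$ in the intersection \eqref{meets}. Since $X^{k-1}$ is self-adjoint and non-zero, there is $w\in V$ with $a=\langle X^{k-1}w,w\rangle\neq0$. The real linear form $\ell(Q)=\langle Q(X)w,w\rangle$ on $\RR[x]/(x^k)$ is non-zero on $x^{k-1}$. So every linear form on this ring is $Q\mapsto\ell(SQ)$ for some $S$.

Put $m_0=\langle e,e\rangle$. Choose distinct non-zero real numbers $x_i$, and define $m_j$ by $\sum_{j<k}m_jx^{k-1-j}=m_0\prod(x-x_i)$. We choose the signs of the $x_i$ so that $m_{k-1}/a>0$. The element $S$ with $\ell(Sx^j)=m_j$ for all $j<k$ has $S(0)=m_{k-1}/a>0$, so $S=S_1^2$ in $\RR[x]/(x^k)$. The vector $e_1=S_1(X)w$ then satisfies $\langle X^je_1,e_1\rangle=m_j$. By Witt's theorem, $he_1=e$ for some $h\in H$. For $\xi=hXh^{-1}$, Cramer's rule gives
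$$\det(x-\xi')=x^n\,\frac{\langle(x-\xi)^{-1}e,e\rangle}{m_0}=x^{n-k}\prod(x-x_i).\qedhere$$
\end{proof}

Let $\Omega\subset i\fh_\RR^*$ be compact. Given sequences $t_j\to\infty$ and $\xi_j\in\Omega$, put $R_j(T)=t_j^{-1}T-\xi_j(T)\in\cU$ for $T\in\fh$. A sequence $(v_j)$ of smooth vectors of $\pi$ is \emph{localized} if there is $N$ such that
\begin{equation}\label{loc}
\|R_j(T_1)\cdots R_j(T_M)v_j\|=O(t_j^{N-M/2})
\end{equation}
for all $M\geq0$ and $T_1,\dots,T_M\in\fh$. It is \emph{negligible} if $\|v_j\|=O(t_j^{-A})$ for every $A$.

\begin{lem}\label{exist}
If $\Omega$ is a compact neighborhood of a non-zero point of $\WF(\pi)$, then for suitable $t_j$ and $\xi_j\in\Omega$ there is a localized sequence that is not negligible.
\end{lem}

\begin{proof}
Let $\Omega_0$ be a compact neighborhood of the point in the interior of $\Omega$, and take $\phi$ with $\phi(0)\neq0$ and small support. There are $A$, $t_j\to\infty$ and $\eta_j\in\Omega_0$ for which \eqref{osc} has norm at least $t_j^{-A}$. Rescale a fixed lattice-periodic smooth partition of unity on $\fh_\RR$ by $t_j^{-1/2}$, and use it to cut the integral into $O(t_j^{n^2/2})$ pieces. After increasing $A$, some piece has norm at least $t_j^{-A}$. Let $T_j$ be a point of its support.

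In this piece substitute $\exp T=\exp S\exp T_j$. By Taylor's formula,
$$\eta_j(T)=\eta_j(T_j)+\xi_j(S)+q_j(S),$$
where $\xi_j$ is linear and $q_j$ vanishes to second order at $0$. If the support of $\phi$ is small enough, then $\xi_j\in\Omega$. The functions $t_jq_j(t_j^{-1/2}S)$ and all their derivatives are bounded on compact sets, uniformly in $j$. So we obtain unit vectors $w_j$ and a bounded sequence $(\psi_j)$ in $C_c^\infty(\fh_\RR)$ such that
$$v_j=\int\psi_j(t_j^{1/2}S)e^{-t_j\xi_j(S)}\pi(\exp S)w_j\,dS$$
has norm at least $\frac12t_j^{-A}$.

For $T\in\fh_\RR$, the operator $\pi(T)$ acts on $\pi(\exp S)$ by differentiation along a smooth vector field whose value at $S=0$ is $T$. Integrate by parts. Differentiating the exponential gives the factor $t_j\xi_j(T)+t_jO(|S|)$, and differentiating $\psi_j(t_j^{1/2}S)$ gives a factor $t_j^{1/2}$. Therefore $t_j^{1/2}R_j(T)v_j$ is an integral of the same form, with another bounded sequence in place of $(\psi_j)$. Iterating gives \eqref{loc} with $N=0$.
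\end{proof}

\begin{lem}\label{calculus}
Let $(v_j)$ satisfy \eqref{loc}, and let $u\in\cU$ have order $m$ and principal symbol $p$, a homogeneous polynomial on $\fh^*$.
\begin{itemize}
\item[(a)] The sequence $(uv_j)$ is localized. It is negligible if $(v_j)$ is.
\item[(b)] For every $M$, $\|(t_j^{-m}u-p(\xi_j))^Mv_j\|=O(t_j^{N-M/2})$.
\item[(c)] If $p$ has no zero on $\Omega$ and $(uv_j)$ is negligible, then $(v_j)$ is negligible.
\end{itemize}
\end{lem}

\begin{proof}
The identity $T=t_j(R_j(T)+\xi_j(T))$ gives the first part of (a). The second part follows from $\|uv_j\|^2\leq\|v_j\|\,\|u^*uv_j\|$. The same identity writes $t_j^{-m}u-p(\xi_j)$ as a combination, with bounded coefficients, of finitely many words $t_j^{-a}R_j(T_1)\cdots R_j(T_b)$ with $a+b\geq1$. This gives (b). For (c), expand the power in (b). By (a), all terms except $(-p(\xi_j))^Mv_j$ are negligible. So $\|v_j\|=O(t_j^{N-M/2})$ for every $M$.
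\end{proof}

\begin{thm}\label{discrete}
Let $\pi$ be any irreducible unitary representation of $H$, and $Y_\nu$ any irreducible component of $Y(\pi)$. There is a representation $\sigma$ satisfying Hypothesis \ref{sep} with $\chi_\sigma\in Y_\nu$.
\end{thm}

\begin{proof}
If $k=1$, then $\pi$ is finite-dimensional and $Y$ is the finite set of infinitesimal characters of the summands of $\pi|_{H'}$. All its points are separated. Assume now that $k\geq2$, and take $\xi$ as in Lemma \ref{elliptic}.

Choose $z\in\cZ'$ that vanishes on the other components of $Y$ but not identically on $Y_\nu$. The two-sided ideal $\cI+\cU z\cU$ strictly contains the prime ideal $\cI$, so its associated variety has dimension less than $\dim\cO$ \cite[\S3]{BK}. That variety is stable under conjugation, and hence does not contain $\xi$. So there is an element
$$u\equiv\sum_la_lzb_l\pmod\cI\qquad(a_l,b_l\in\cU)$$
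whose principal symbol $p$ satisfies $p(\xi)\neq0$.

Choose $\delta>0$ such that $0,x_1,\dots,x_{k-1}$ are at mutual distance at least $5\delta$. Let $\Omega$ be a compact neighborhood of $\xi$ on which $p$ has no zero, so small that for $\eta\in\Omega$ the eigenvalues of $\eta'$ can be matched with those of $\xi'$ to within $\delta$. Take $(v_j)$ from Lemma \ref{exist}. By Lemma \ref{calculus}(a) and (c), one of the localized sequences $w_j=zb_lv_j$ is not negligible. Passing to a subsequence, we may assume that $\|w_j\|\geq t_j^{-A}$ for some $A$.

Decompose $\pi|_{H'}$ as a direct integral over $\widehat{H'}$, and let $\omega_j$ be the spectral probability measure of $w_j/\|w_j\|$. On smooth vectors, $\cZ'$ acts in the fiber over $\sigma$ through $\chi_\sigma$. The vector $w_j$ is killed by $\cI\cap\cZ'$ and lies in the image of $z$. Hence, for $\omega_j$-almost every $\sigma$, we have $\chi_\sigma\in Y$ and $\chi_\sigma(z)\neq0$. For these $\sigma$ the point $\chi_\sigma$ lies on $Y_\nu$ and on no other component.

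For $1\leq m\leq n-1$, let $z_m\in\cZ'$ be the element for which $\chi(z_m)$ is the sum of the $m$-th powers of the entries of $\chi$. It has order $m$ and symbol $\eta\mapsto\tr(\eta^{\prime m})$. By Lemma \ref{calculus}(b) there is $N$ such that, for all $M$,
$$\int\sum_{m=1}^{n-1}\big|t_j^{-m}\chi_\sigma(z_m)-\tr(\xi_j^{\prime m})\big|^{2M}d\omega_j(\sigma)=O(t_j^{2N+2A-M}).$$
Take $M>2N+2A$. The power sums are coordinates on $\CC^{n-1}/S_{n-1}$. So for large $j$ there is a set of $\sigma$, of positive $\omega_j$-measure, on which the entries of $t_j^{-1}\chi_\sigma$ can be matched with $x_1,\dots,x_{k-1},0,\dots,0$ to within $2\delta$.

For such $\sigma$, consider the $k-1$ entries of $\chi_\sigma$ matched with the $x_i$. Their real parts are at distance at least $\delta t_j$ from $0$, from each other, and from the real parts of the remaining entries. For large $j$ they are therefore not entries of $\nu$. Since $|\nu|\geq n-k$, they make up the whole complement of $\nu$ in $\chi_\sigma$, and $\chi_\sigma$ is separated. By Lemma \ref{isolated} there are only countably many such $\sigma$. One of them is therefore an atom of $\omega_j$, and so a direct summand of $\pi|_{H'}$.
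\end{proof}

The basis of $V$ determines a maximal compact subgroup of $H$ and a decomposition $\fh=\fk\oplus\fp^+\oplus\fp^-$. We say that $\pi$ is \emph{holomorphic or antiholomorphic} if its Harish-Chandra module contains a non-zero vector killed by $\fp^-$ or by $\fp^+$.

\begin{prop}\label{types}
Let $\sigma$ be as in Theorem \ref{discrete}.
\begin{itemize}
\item[(a)] If $\pi$ is tempered, then $\sigma$ is in the discrete series.
\item[(b)] If $\lambda$ is integral with at most one repeated value, then $Y_\nu$ can be chosen so that $\chi_\sigma$ is regular and integral.
\item[(c)] If $\pi$ is holomorphic or antiholomorphic, then so is $\sigma$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $y_1\geq y_2\geq\dots\geq0$ be the usual coordinates on the positive chamber of a maximal split torus of $H'$. On this chamber the half-sums of positive roots of $H$ and $H'$ are $\sum(n+1-2i)y_i$ and $\sum(n-2i)y_i$. Their difference is $\sum y_i$. So Harish-Chandra's bound for tempered matrix coefficients shows that $h\mapsto\langle\pi(h)w,w\rangle$ lies in $L^2(H')$ for every $w$ in the Harish-Chandra module of $\pi$. By Godement's theorem \cite[13.8.6]{Di}, the representation of $H'$ generated by $w$ embeds in $L^2(H')$. Now choose $w$ with non-zero projection on $\sigma$.

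(b) This follows from Proposition \ref{shape} and Lemma \ref{isolated}.

(c) Let $T_0$ be the projection of $V$ on the span of the basis vectors whose sign is opposite to that of $e$. It lies in $\fk\cap\fh'$, and it acts on $\fp^+$ and $\fp^-$ by the opposite scalars $\pm1$. An irreducible representation of $H$ or $H'$ is holomorphic or antiholomorphic exactly when the eigenvalues of $T_0$ are bounded on one side. This property passes from $\pi$ to $\sigma$.
\end{proof}

The conclusions of Proposition \ref{types} are preserved by passing to the contragredient. In the notation of \S\ref{global}, Theorems \ref{globalization} and \ref{discrete} therefore give the following.

\begin{thm}\label{pairing}
For every cuspidal automorphic representation $\pi$ of $G$ there are a cuspidal automorphic representation $\pi'$ of $G'$ and forms $f\in\pi^{(0)}$, $f'\in\pi^{\prime(0)}$ such that
$$\int_{G'(\QQ)\backslash G'(\ad)}f(x)f'(x)\,dx\neq0.$$
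One can choose $\pi'$ so that the following hold at each real place $v$.
\begin{itemize}
\item[(a)] If $\pi_v$ is tempered, then $\pi'_v$ is in the discrete series.
\item[(b)] If the infinitesimal character of $\pi_v$ is integral with at most one repeated value, then that of $\pi'_v$ is regular and integral.
\item[(c)] If $\pi_v$ is holomorphic or antiholomorphic, then so is $\pi'_v$.
\end{itemize}
\end{thm}

\section{Rationality of coherent cohomology}

\subsection{Rational structures}

We keep the notation of \S\ref{global}. The groups $G$ and $G'$ have Shimura varieties of abelian type, as in \cite{HKS}; for similitude groups see Remark \ref{GU}. Write $\fg=\mathrm{Lie}(G)_\CC=\fk\oplus\fp^+\oplus\fp^-$ and $\fq=\fk\oplus\fp^-$. A cuspidal representation $\pi$ of $G$ is of \emph{coherent type} if
\begin{equation}\label{coh}
H^*(\fq,K;\pi_\infty^{(0)}\otimes\mathcal V)\neq0
\end{equation}
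for some irreducible representation $\mathcal V$ of $K$. By the K\"unneth formula this is a condition on each $\pi_v$ separately. By the Casselman--Osborne theorem, it implies that the infinitesimal character of $\pi_v$ is integral and is the union of $r_v$ distinct numbers and $s_v$ distinct numbers. In particular it has at most $\min(r_v,s_v)$ repeated values.

\begin{lem}\label{coherent}
Suppose that each $\pi_v$, $v|\infty$, has regular integral infinitesimal character, or is holomorphic or antiholomorphic. Then $\pi$ is of coherent type.
\end{lem}

\begin{proof}
We work at one place. A unitary representation with regular integral infinitesimal character is one of the Vogan--Zuckerman modules \cite{SR}. It therefore has non-zero $(\fg,K)$-cohomology with coefficients in a finite-dimensional representation \cite{VZ}. Apply the Hochschild--Serre spectral sequence for $\fq\subset\fg$, and filter the coefficients by irreducible $\fq$-modules. This gives \eqref{coh}. In the other cases, either the $\fp^-$-invariants or the $\fp^-$-coinvariants are non-zero, and \eqref{coh} holds in degree $0$ or $\dim\fp^-$.
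\end{proof}

Let $E\subset\CC$ be a field containing all conjugates of $F$. Then $\fg_E=\mathrm{Lie}(G)\otimes E=\prod_v\gl_n(E)$, and $\fk$ is the complexification of a split subalgebra $\fk_E$. An \emph{$E$-structure} on $\pi$ is a subspace
$$\pi_E=\pi_{\infty,E}\otimes_E\pi_{f,E}\subset\pi^{(0)},$$
where $\pi_{\infty,E}$ is a $\fg_E$-stable $E$-form of $\pi_\infty^{(0)}$ and $\pi_{f,E}$ is a $G(\af)$-stable $E$-form of $\pi_f$.

A representation of coherent type has an $E$-structure for some number field $E$. Indeed, harmonic cusp forms inject into the interior coherent cohomology $\bar H^*([\mathcal V])$ \cite[Theorem 5.3]{H90}. This is an admissible $G(\af)$-module defined over a number field, so $\pi_f$ has a model over a number field. The module $\pi_\infty^{(0)}$ has integral infinitesimal character, so it is a constituent of a principal series defined over $\Qbar$. It therefore has a model over $\Qbar$ and, being finitely presented, over a number field. An $E$-structure is unique up to a complex scalar. In \cite{H13,H14} the scalar is fixed by requiring that rational forms correspond to rational classes in $\bar H^*([\mathcal V])$. What follows holds for every choice of the scalar, and in particular for that one.

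\subsection{Periods attached to a pair of types}

Let $\pi$ and $\pi'$ be cuspidal representations of $G$ and $G'$ with $E$-structures, and suppose that $I$ is non-zero on $\pi^{(0)}\times\pi^{\prime(0)}$. Since $\fk_E$ is split, $\pi_{\infty,E}$ is a direct sum of absolutely irreducible $\fk_E$-modules, and likewise for $\pi'$. So there are an irreducible $K$-subspace $\tau\subset\pi_\infty^{(0)}$ and an irreducible $K'$-subspace $\tau'\subset\pi_\infty^{\prime(0)}$, both defined over $E$, such that $I$ is non-zero on
\begin{equation}\label{block}
(\tau\otimes\pi_f)\otimes(\tau'\otimes\pi'_f).
\end{equation}
We call $(\tau,\tau')$ a \emph{test pair}.

The space of $K'\times G'(\af)$-coinvariants of \eqref{block} has dimension at most one. At the real places this is the classical branching law for compact unitary groups, and at the finite places it is the multiplicity one theorem of \cite{AGRS}. Coinvariants commute with extension of scalars. Hence there is a number
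$$P=P(\pi,\pi';\tau,\tau')\in\CC^\times,$$
unique up to $E^\times$, such that $P^{-1}I$ is an $E$-rational linear form on \eqref{block}.

\begin{prop}\label{criterion}
In this situation, fix a non-zero $f'\in\tau'_E\otimes\pi'_{f,E}$. A form $f\in\pi^{(0)}$ belongs to $\pi_E$ if and only if
\begin{equation}\label{condition}
P^{-1}\int_{[G']}(Df^\gamma)(x)f'(x)\,dx\in E
\end{equation}
for all $\gamma\in G(\af)$ and all $D\in\cU(\fg_E)$ such that $Df\in\tau\otimes\pi_f$. If $f\in\tau\otimes\pi_f$, it suffices to take $D\in\cU(\fk_E)$.
\end{prop}

\begin{proof}
The linear form $\Lambda=P^{-1}I(\cdot,f')$ on $\tau\otimes\pi_f$ is $E$-rational, so the condition is necessary. It is non-zero because $f'$ generates $\tau'\otimes\pi'_f$ under $K'\times G'(\af)$.

Conversely, assume \eqref{condition}. Write $f=f_0+\sum_{i\geq1}c_if_i$, where $f_i\in\pi_E$ and $1,c_1,c_2,\dots$ are linearly independent over $E$. Let $S\subset\pi_{\infty,E}$ be a finite-dimensional subspace such that all the $f_i$ lie in $S\otimes\pi_{f,E}$. If $DS\subset\tau_E$, then all $\Lambda(Df_i^\gamma)$ lie in $E$, so \eqref{condition} forces $\Lambda(Df_i^\gamma)=0$ for $i\geq1$. By Jacobson's density theorem, every $E$-linear map $S\to\tau_E$ is induced by some $D\in\cU(\fg_E)$. Since $\pi_f$ is irreducible, the corresponding $Df_i^\gamma$ span $\tau\otimes\pi_f$ unless $f_i=0$. As $\Lambda\neq0$, we get $f_i=0$ for all $i\geq1$. For the last assertion take $S=\tau_E$ and apply the density theorem to $\fk_E$.
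\end{proof}

\begin{thm}\label{mainthm}
Let $\pi$ be a cuspidal automorphic representation of $G$ of coherent type. Suppose that at each real place $v$ one of the following holds:
\begin{itemize}
\item[(a)] $\pi_v$ is tempered;
\item[(b)] the infinitesimal character of $\pi_v$ has at most one repeated value;
\item[(c)] $\pi_v$ is holomorphic or antiholomorphic.
\end{itemize}
Then there is a cuspidal automorphic representation $\pi'$ of $G'$, of coherent type and satisfying the same conditions, with the following property. Fix $E$-structures on $\pi$ and $\pi'$; they exist for $E=\Qbar$ and for every sufficiently large number field $E$. There are a test pair $(\tau,\tau')$ and a form $f'\in\pi'_E$ such that $f\in\pi^{(0)}$ belongs to $\pi_E$ if and only if
$$P(\pi,\pi';\tau,\tau')^{-1}\,I(Df^\gamma,f')\in E$$
for all $\gamma\in G(\af)$ and all $D\in\cU(\fg_E)$ such that $Df\in\tau\otimes\pi_f$.
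\end{thm}

\begin{proof}
The infinitesimal character of each $\pi_v$ is integral. Take $\pi'$ from Theorem \ref{pairing}. In cases (a) and (b), $\pi'_v$ has regular integral infinitesimal character. In case (c) it is holomorphic or antiholomorphic. So $\pi'$ satisfies (b) or (c) at each real place, and it is of coherent type by Lemma \ref{coherent}. Both representations therefore have rational structures over a number field. Since $I$ is non-zero on $\pi^{(0)}\times\pi^{\prime(0)}$, Proposition \ref{criterion} applies.
\end{proof}

As $\pi'$ is cuspidal and satisfies the same conditions as $\pi$, the rationality of $f'$ can be tested in the same way on a hyperplane of $W'$, and so on down to dimension one.

\begin{cor}
The criterion of Theorem \ref{mainthm} holds for a cuspidal representation $\pi$ of coherent type in each of the following cases:
\begin{itemize}
\item[(i)] $\pi_\infty$ is a discrete series representation or a non-degenerate limit of discrete series;
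\item[(ii)] $\pi_\infty$ has non-zero $(\fg,K)$-cohomology with coefficients in a finite-dimensional representation;
\item[(iii)] $\min(r_v,s_v)\leq1$ for every $v$.
\end{itemize}
\end{cor}

\begin{proof}
Case (i) falls under (a). In case (ii) the infinitesimal character is regular at each place, and in case (iii) it has at most one repeated value.
\end{proof}

\begin{rmk}
Suppose that the space of $(\fg',K')$-invariant forms on $\pi_\infty^{(0)}\otimes\pi_\infty^{\prime(0)}$ is a line. This follows from the automatic continuity hypothesis of \cite{H14}, and it is proved in \cite{Ja} for the pairs considered there. Then $P^{-1}I$ is rational on all of $\pi^{(0)}\otimes\pi^{\prime(0)}$. So $P$ is independent of the test pair and is the Gross--Prasad period of \cite{H13}, and the restriction on $D$ can be dropped. For the sufficiently regular pairs constructed in \cite{H14}, the minimal types form a test pair, and the last assertion of Proposition \ref{criterion} applies.
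\end{rmk}

\begin{rmk}\label{GU}
The results of \cite{H14} are stated for the similitude group $\tilde G=GU(W)$. Let $\tilde\pi$ be an irreducible $(\mathrm{Lie}(\tilde G),K)\times\tilde G(\af)$-module of cusp forms with a $\Qbar$-structure. For each prime $p$, the center of $\tilde G(\QQ_p)$ and $G(\QQ_p)$ generate a normal subgroup of finite index, which contains $\tilde G(\ZZ_p)$ for almost all $p$. Hence $\tilde\pi_\Qbar$ is a direct sum of irreducible $\fg_\Qbar\times G(\af)$-modules. By real approximation, restriction of functions to $G(\ad)$ is non-zero on $\tilde\pi$. It therefore identifies some summand with a $\Qbar$-structure $\pi_\Qbar$ on a cuspidal representation $\pi$ of $G$ with the same archimedean module. Let $\mathrm{pr}$ be the projection on this summand. Expanding $f=f_0+\sum c_if_i$ as above and using the irreducibility of $\tilde\pi$, one sees that $f\in\tilde\pi_\Qbar$ if and only if $\mathrm{pr}(f^\gamma)\in\pi_\Qbar$ for all $\gamma\in\tilde G(\af)$. Thus Theorem \ref{mainthm} also tests rationality on $\tilde G$, under the same archimedean conditions.
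\end{rmk}

\begin{rmk}\label{remaining}
Theorem \ref{mainthm} omits those $\pi$ of coherent type for which some $\pi_v$ is non-tempered, is neither holomorphic nor antiholomorphic, and has at least two repeated values in its infinitesimal character. Theorem \ref{pairing} still provides a cuspidal $\pi'$ with non-zero period, and Proposition \ref{criterion} applies over any field over which both $\pi$ and $\pi'$ are defined. We have not shown that this $\pi'$ is of coherent type, or that it is defined over $\Qbar$.
\end{rmk}

\section{Minimal types in low weight}

We finish by showing that the differential operators in Theorem \ref{mainthm} are needed, even for discrete series and even if one is free to choose the hyperplane. So the regularity hypothesis cannot simply be deleted from the criterion of \cite{H14}.

\begin{prop}\label{example}
Suppose that $W$ has signature $(2,2)$ at a real place $v$. Let $\pi$ be a cuspidal representation of $G$ with $\pi_\infty$ in the discrete series, such that $\pi_v$ has Harish-Chandra parameter $(\frac32,-\frac12;\frac12,-\frac32)$. Let $\tau_{\min}$ be the minimal $K$-type of $\pi_\infty$. Then, for every $W'$ and every cuspidal $\pi'$ with $\pi'_v$ in the discrete series, $I$ vanishes on $(\tau_{\min}\otimes\pi_f)\times\pi^{\prime(0)}$.
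\end{prop}

Such representations $\pi$ exist by \cite{Cl}.

\begin{proof}
The minimal type of $\pi_v$ has highest weight $(2,0;0,-2)$, the sum of the positive non-compact roots. The group $U(W'_v)$ is $U(2,1)$ or $U(1,2)$. In both cases write the highest weights for its maximal compact subgroup $U(2)\times U(1)$ as $(a_1,a_2;b)$. In the two cases, the restriction of the minimal type of $\pi_v$ has highest weights
\begin{equation}\label{weights}
(2,0;b),\ -2\leq b\leq0,\qquad\text{respectively}\qquad(0,-2;b),\ 0\leq b\leq2.
\end{equation}

The highest weight of any type of a discrete series representation is the Blattner parameter plus a sum of positive non-compact roots. Let $(y_1,y_2;y_3)\in\ZZ^3$ be a Harish-Chandra parameter for $U(W'_v)$. There are three chambers.
\begin{itemize}
\item If $y_1>y_2>y_3$, the Blattner parameter is $(y_1,y_2+1;y_3-1)$, and every type has $a_2-b\geq3$.
\item If $y_3>y_1>y_2$, it is $(y_1-1,y_2;y_3+1)$, and every type has $b-a_1\geq3$.
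\item If $y_1>y_3>y_2$, it is $(y_1,y_2;y_3)$, and each positive non-compact root increases $a_1-a_2$ by one. So a type with $a_1-a_2=2$ must be $(b+1,b-1;b)$.
\end{itemize}
None of the weights \eqref{weights} satisfies any of these conditions. Thus the minimal type of $\pi_v$ has no $U(2)\times U(1)$-type in common with the discrete series representation $\pi_v^{\prime\vee}$, and the $K'$-invariant form $I$ vanishes as stated.
\end{proof}

\end{document}
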